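\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WL}{\underline{W}}
\newcommand{\WH}{\overline{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{A Short Proof of the Inductive Characterization of Competitive
Equilibria in Two Sided Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-to-one matching markets with non-transferable utilities.
Alaei, Jain and Malekian showed that an agent's best equilibrium payoff is
determined by the best equilibrium payoffs of the opposite side in the market
without that agent.

We give a short, self-contained proof of their theorem, including the
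existence of the lowest and the highest competitive equilibrium. The numbers
defined by their recursion bound every equilibrium payoff from above, and the
equality case of this bound produces the matchings needed to attain it. The
proof uses no compactness, no fixed point theorem, no over-demanded sets and
no change of the utility functions.
\end{abstract}

\section{Introduction}

When utility is transferable, the equilibria of a matching market solve a
linear program, and the most that an agent can earn in equilibrium is her
marginal contribution to total welfare. Income effects remove both the linear
program and the measure of welfare. Equilibria still exist, but their
structure has to be found by other means.

Alaei, Jain and Malekian \cite{AJM} found a substitute for the marginal
contribution. A buyer's utility at the lowest competitive equilibrium is what
she would get by shopping at the highest equilibrium prices of the market
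without her, and a symmetric formula holds for goods. Their proof rests on a
removal theorem, which says that the lowest equilibrium survives the departure
of any buyer. Removal is derived from a tightness theorem about sets of goods.
Tightness is derived from a continuity theorem about markets with reserve
prices and utilities, and continuity from a conservation lemma and the main
theorem itself, applied to a transformed market. The passage from some
equilibrium to an extreme one uses the lattice theorem and compactness.

In this paper we prove the theorem without that chain. We use the recursion as
a \emph{definition} of certain numbers, which we call entry values, before
anything is known about equilibria. The proof then has two steps.
\begin{itemize}
\item No equilibrium pays an agent more than her entry value. If one pays
exactly that much, it remains an equilibrium when she leaves. Both facts come
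from deleting her and her partner and writing down two lines of inequalities
(Lemma~\ref{lem:bound}).
\item An agent who is added last to a suitable equilibrium receives her entry
value. The first step frees the partner she wants. Merging the equilibria so
obtained gives the best equilibrium for her whole side
(Lemma~\ref{lem:attain}).
\end{itemize}
The only other ingredient is the classical fact that two equilibria can be
merged, whose one-paragraph proof we include. No result is used without proof.

\paragraph{Roadmap}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:tu} motivates entry
values and is not needed for the proof. Section~\ref{sec:main} states the
theorem and contains its entire proof. Section~\ref{sec:app} recovers the
removal and tightness theorems as consequences.

\subsection{Related Work}

The model is that of Demange and Gale \cite{DG}, and extends the assignment
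game of Shapley and Shubik \cite{SS}. Existence of equilibrium was proved by
Quinzii \cite{Q} through balanced games and by Gale \cite{G} through
combinatorial topology; it can also be obtained as a limit of discrete
auctions, following Crawford and Knoer \cite{CK}. Demange and Gale proved the
lattice property. Morimoto and Serizawa \cite{MS} characterized the lowest
prices by over- and under-demanded sets. Caplin and Leahy \cite{CL} studied
these markets with graph theoretic methods, and Zhou and Serizawa \cite{ZS}
reach the lowest prices in finitely many steps by introducing the goods one at
a time. Malik \cite{M} approaches existence and the lattice property through
Tarski's theorem and a characterization by demand sets. Yokote \cite{Y} proved
a removal theorem for the Kelso--Crawford model, again from a comparison of
supply and demand. One can assemble a proof of the inductive characterization
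from existence, the lattice property and the characterization by demand sets,
but each of these must be established first. Here the first comes out of the
induction, the second is needed only for two equilibria at a time, and the
third is not needed.

The closest work is \cite{AJM} itself. Our comparisons and theorem numbers
refer to that preprint; we have not seen the full text of the journal version
\cite{AJM16}. We take two steps from it: adding an agent to an extreme
equilibrium of the rest of the market, and deleting a matched pair to obtain
an inequality like \eqref{eq:one} below. Lemma~\ref{lem:lattice} and its
counting proof are due to Demange and Gale. What we add is
Lemma~\ref{lem:bound}: the deletion argument applies to an arbitrary
equilibrium, and its equality case does the work of Theorems~3--5 of
\cite{AJM}.

For transferable utilities, the recursion for entry values is the cavity
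recursion for optimal matchings. W\"astlund \cite[Section~2.3]{W} interprets
it as the value of a game in which two players extend a self-avoiding path,
and shows that following an optimal matching is an optimal strategy. The
unweighted analogue is undirected vertex geography \cite{FSU}.
Lemma~\ref{lem:bound} can be read as a version of this strategy in which
equilibrium payoffs take the place of the objective function.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model}
A market $M=(I,J,u)$ has a finite set $I$ of buyers and a finite set $J$ of
goods; either may be empty. Buyer $i$ gets utility $u_i^j(t)$ from good $j$ at
price $t$. As in \cite[Section~2]{AJM}, each $u_i^j$ is a strictly decreasing
bijection of $\R$, and $p_i^j$ denotes its inverse.

To treat the two sides alike, we call every element of $V=I\cup J$ an
\emph{agent}, and put $f_{ij}=u_i^j$ and $f_{ji}=p_i^j$. The \emph{payoff}
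$x_v$ of an agent is a utility if $v\in I$ and a price if $v\in J$. For $v,w$
on opposite sides, $f_{vw}$ and $f_{wv}$ are decreasing and inverse to each
other, so
\[
x_v\ge f_{vw}(x_w)\iff x_w\ge f_{wv}(x_v),
\]
and likewise with equality. Every $A\subseteq V$ is a market in its own right.
We write $A-v$ for $A\setminus\{v\}$ and $x|_B$ for the restriction of $x$ to
$B$. Vectors are compared coordinatewise.

\begin{definition}[Competitive Equilibrium]
A vector $x\in\R^A$ is \emph{stable} if $x\ge0$ and $x_v\ge f_{vw}(x_w)$ for
all $v,w\in A$ on opposite sides. The pair $vw$ is \emph{tight} if equality
holds. A stable $x$ is a \emph{competitive equilibrium} (CE) of $A$ if some
matching of tight pairs in $A$ covers every agent with a positive payoff. Such
a matching \emph{supports} $x$. A CE is the \emph{lowest} if, among all CEs,
it minimizes every price and maximizes every utility. It is the \emph{highest}
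if it does the reverse.
\end{definition}

Restrictions of stable vectors are stable. Hence deleting a matched pair or an
unmatched agent from a CE leaves a CE of the remaining market.

\begin{definition}[Induced Payoffs]
For $x\in\R^B$ and any agent $v$, let
\[
F_v(x)=\max\bigl(\{0\}\cup\{f_{vw}(x_w): w\in B \text{ is opposite to } v\}\bigr).
\]
\end{definition}

This is the induced utility $u_i(\mathbf p)$ or the induced price
$p^j(\mathbf u)$ of \cite{AJM}. It is nonincreasing in $x$ and depends only on
the coordinates opposite to $v$. A vector $x\in\R^A$ is stable exactly when
$x_v\ge F_v(x)$ for all $v\in A$. In a CE we have $x_v=F_v(x)$, because $v$
either has payoff $0$ or belongs to a tight pair.

\section{From Transferable to Non-Transferable Utilities}\label{sec:tu}

Suppose for a moment that $f_{vw}(t)=a_{vw}-t$, and let $\omega(A)$ be the
maximum weight of a matching in $A$. An agent $v$ is either unmatched or
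matched to some $w$, so
\[
\omega(A)-\omega(A-v)=\max\Bigl(0,\ \max_w
\bigl[a_{vw}-\bigl(\omega(A-v)-\omega(A-v-w)\bigr)\bigr]\Bigr).
\]
Thus the marginal contribution of $v$ is the payoff induced by the marginal
contributions in $A-v$. For general utilities there is no $\omega$, but this
last sentence still defines a number for each agent. These are the entry
values. The following example shows why, in order to attain all of them on one
side, we shall have to merge equilibria.

\begin{example}
Take buyers $1,2$ and goods $a,b$, with
\[
u_1^a(t)=6-t,\qquad u_1^b(t)=2-t,\qquad u_2^a(t)=2-2t,\qquad u_2^b(t)=4-t.
\]
Without buyer $1$ the highest prices are $(0,2)$, and adding her at these
prices gives a CE with utilities $(6,2)$. Without buyer $2$ the highest prices
are $(4,0)$, and adding her gives a CE with utilities $(2,4)$. Neither is the
lowest CE. That one has prices $(0,0)$ and utilities $(6,4)$, so it gives each
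buyer what she gets by entering last.
\end{example}

\section{Proof of the Characterization}\label{sec:main}

We begin with the merging operation.

\begin{lemma}[Lattice \cite{DG}]\label{lem:lattice}
Let $x,y$ be CEs of $A$. The vector $z$ that equals $\max(x,y)$ on one side
and $\min(x,y)$ on the other is a CE of $A$.
\end{lemma}

\begin{proof}
By symmetry, let the maximum be taken on the buyers. Then $z\ge0$ and
$f_{ij}(z_j)=\max(f_{ij}(x_j),f_{ij}(y_j))\le z_i$, so $z$ is stable. Let
$\mu$ and $\nu$ support $x$ and $y$. Let $S$ be the set of buyers with
$x_i>y_i$, and $T$ the set of goods with $y_j>x_j$. A buyer $i\in S$ has
$x_i>0$, so $\mu$ matches her to a good $j$, and
$f_{ij}(x_j)=x_i>y_i\ge f_{ij}(y_j)$ shows that $j\in T$. In the same way
$\nu$ matches every good in $T$ to a buyer in $S$. Hence $|S|=|T|$, and both
matchings pair $S$ with $T$. Since $z=x$ on $S\cup T$ and $z=y$ elsewhere,
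$\mu$ on $S\cup T$ together with $\nu$ elsewhere supports $z$.
\end{proof}

The main result is Theorem~2 of \cite{AJM}, together with the existence claim
that it contains. Here $M_{-i}$ and $M^{-j}$ are the markets $V-i$ and $V-j$,
and $u_i(W)$ and $p^j(W)$ are the payoffs in a CE $W$.

\begin{theorem}[Inductive Equilibrium Characterization]\label{thm:main}
Every market $M$ has a lowest CE $\WL$ and a highest CE $\WH$. For a buyer $i$
and a good $j$, write $\WH_{-i}$ for the highest CE of $M_{-i}$ and
$\WL^{-j}$ for the lowest CE of $M^{-j}$. Then:
\begin{enumerate}
\item[I.] $u_i(\WL)=F_i(\WH_{-i})$.
\item[II.] $p^j(\WH)=F_j(\WL^{-j})$.
\item[III.] $p^j(\WL)\le p^j(\WH_{-i})$, with equality if some matching
supporting $\WL$ pairs $i$ with $j$.
\item[IV.] $u_i(\WH)\le u_i(\WL^{-j})$, with equality if some matching
supporting $\WH$ pairs $i$ with $j$.
\end{enumerate}
\end{theorem}

Statements I and II suggest the next definition, which does not mention
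equilibria.

\begin{definition}[Entry Values]
Define $\varphi^A\in\R^A$ by recursion on $|A|$, starting from the empty
vector:
\[
\varphi^A_v=F_v(\varphi^{A-v})\qquad(v\in A).
\]
\end{definition}

The following lemma is the heart of the proof.

\begin{lemma}[Upper Bound]\label{lem:bound}
Let $x$ be a CE of $A$ supported by $\mu$, and let $v\in A$. Then
$x_v\le\varphi^A_v$. If $x_v=\varphi^A_v$, then
\begin{enumerate}
\item[(a)] $x|_{A-v}$ is a CE of $A-v$;
\item[(b)] if $\mu$ matches $v$ to $w$, then $x_w=\varphi^{A-v}_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $v$ is unmatched, then $x_v=0\le\varphi^A_v$ and
$\mu$ supports $x|_{A-v}$, so all claims hold. Otherwise let $w$ be the
partner of $v$, and put $B=A-v-w$. Since $x|_B$ is a CE of $B$, induction
gives $x|_B\le\varphi^B$. Therefore
\begin{gather}
\varphi^{A-v}_w=F_w(\varphi^B)\le F_w(x|_B)\le x_w,\label{eq:one}\\
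x_v=f_{vw}(x_w)\le f_{vw}(\varphi^{A-v}_w)\le\varphi^A_v.\label{eq:two}
\end{gather}

Now suppose $x_v=\varphi^A_v$. Equality holds throughout \eqref{eq:two}, and
$f_{vw}$ is injective, so $x_w=\varphi^{A-v}_w=F_w(\varphi^B)$. This proves
(b). If $x_w=0$, dropping the pair $vw$ from $\mu$ proves (a). If $x_w>0$,
then $x_w=f_{wr}(\varphi^B_r)$ for some $r\in B$, and
\[
\varphi^B_r=f_{rw}(x_w)\le x_r\le\varphi^B_r .
\]
So $wr$ is tight and $x_r=\varphi^B_r$. By (a) for the smaller market $B$,
some matching supports $x|_{B-r}$. Adding the pair $wr$ to it gives a matching
that supports $x|_{A-v}$.
\end{proof}

Next we show that the bound is attained by a whole side at once.

\begin{lemma}[Attainment]\label{lem:attain}
For each market $A$ and each of its two sides, some CE $x$ of $A$ has
$x_v=\varphi^A_v$ for every $v$ on that side.
\end{lemma}

\begin{proof}
We use induction on $|A|$. If the chosen side is empty, take $x=0$. Otherwise
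fix $v$ on that side. By induction, $A-v$ has a CE $y$ with
$y_w=\varphi^{A-v}_w$ for every $w$ opposite to $v$. Extend $y$ to $A$ by
giving $v$ the payoff $F_v(y)=\varphi^A_v$. The extended vector is stable. If
$\varphi^A_v=0$, any matching that supports $y$ also supports the extension.
If $\varphi^A_v>0$, then $v$ forms a tight pair with some $w$. As
$y_w=\varphi^{A-v}_w$, Lemma~\ref{lem:bound}(a) gives a matching that supports
$y|_{A-v-w}$, and we add the pair $vw$ to it.

So for each $v$ on the chosen side there is a CE of $A$ that pays $v$ exactly
$\varphi^A_v$. Merge these finitely many CEs by Lemma~\ref{lem:lattice},
taking the maximum on that side. The result pays each such $v$ at least
$\varphi^A_v$, and by Lemma~\ref{lem:bound} no more.
\end{proof}

It remains to read off the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In any market $A$, Lemma~\ref{lem:attain} gives a CE that pays every buyer her
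entry value. By Lemma~\ref{lem:bound} it maximizes every utility. It also
minimizes every price, because $x_j=F_j(x)$ in every CE $x$. So the lowest CE
exists, and its utilities are the entry values. Symmetrically, the highest CE
exists, and its prices are the entry values. In particular,
\[
u_i(\WL)=\varphi^V_i,\qquad p^j(\WH_{-i})=\varphi^{V-i}_j .
\]
Statement I is now the definition of $\varphi^V_i$. By
Lemma~\ref{lem:bound}(a), $\WL$ restricts to a CE of $M_{-i}$, which gives the
inequality in III. The equality in III is Lemma~\ref{lem:bound}(b). Exchanging
the two sides gives II and IV.
\end{proof}

The proof uses only the order of $\R$ and the element $0$. It therefore
remains valid when each agent's payoffs lie in a linearly ordered set with a
distinguished reservation level, and $f_{vw},f_{wv}$ are mutually inverse
order-reversing bijections.

\section{Application to Removal and Tightness}\label{sec:app}

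The two structural theorems from which \cite{AJM} derives the characterization
now follow in a few lines. The first holds one agent at a time; applying it to
all agents on one side gives \cite[Theorem~5]{AJM}.

\begin{corollary}[Removal]\label{cor:remove}
A CE $x$ of $M$ restricts to a CE of $V-v$ if and only if no CE of $M$ pays
$v$ more than $x_v$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:bound} and~\ref{lem:attain}, the second condition says that
$x_v=\varphi^V_v$. It implies the first by Lemma~\ref{lem:bound}(a).
Conversely, if $x|_{V-v}$ is a CE, then $x|_{V-v}\le\varphi^{V-v}$, so
$x_v\ge F_v(x|_{V-v})\ge F_v(\varphi^{V-v})=\varphi^V_v$.
\end{proof}

The second is \cite[Theorem~4]{AJM}. We state it for the lowest CE, the other
case being symmetric. The ``if'' part is argued as in that paper.

\begin{corollary}[Tightness]
A CE $x$ is the lowest if and only if, for every nonempty set $T$ of goods
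with positive prices, at least $|T|+1$ buyers form a tight pair with some good
in $T$.
\end{corollary}

\begin{proof}
Let $x$ be the lowest CE, and let $i$ be a buyer matched into $T$. By
Corollary~\ref{cor:remove}, some matching supports $x|_{V-i}$, and it pairs
$T$ with $|T|$ buyers other than $i$.

If $x$ is not the lowest CE $y$, then $T=\{j:x_j>y_j\}$ is nonempty and its
goods have positive prices in $x$. A buyer $i$ who is tight with some $j\in T$
in $x$ has $y_i\ge f_{ij}(y_j)>f_{ij}(x_j)=x_i$. By the proof of
Lemma~\ref{lem:lattice}, only $|T|$ buyers satisfy $y_i>x_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJM} S.~Alaei, K.~Jain and A.~Malekian. Competitive equilibria in two
sided matching markets with non-transferable utilities. arXiv:1006.4696, 2010,
revised 2012.

\bibitem{AJM16} S.~Alaei, K.~Jain and A.~Malekian. Competitive equilibria in
two-sided matching markets with general utility functions. \emph{Operations
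Research} 64:638--645, 2016.

\bibitem{CL} A.~Caplin and J.~Leahy. A graph theoretic approach to markets for
indivisible goods. NBER Working Paper 16284, 2010.

\bibitem{CK} V.~Crawford and E.~Knoer. Job matching with heterogeneous firms
and workers. \emph{Econometrica} 49:437--450, 1981.

\bibitem{DG} G.~Demange and D.~Gale. The strategy structure of two-sided
matching markets. \emph{Econometrica} 53:873--888, 1985.

\bibitem{FSU} A.~Fraenkel, E.~Scheinerman and D.~Ullman. Undirected edge
geography. \emph{Theoretical Computer Science} 112:371--381, 1993.

\bibitem{G} D.~Gale. Equilibrium in a discrete exchange economy with money.
\emph{International Journal of Game Theory} 13:61--64, 1984.

\bibitem{M} K.~Malik. Walrasian equilibrium: an alternate proof of existence
and lattice structure. arXiv:2503.03275, 2025.

\bibitem{MS} S.~Morimoto and S.~Serizawa. Strategy-proofness and efficiency
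with non-quasi-linear preferences: a characterization of minimum price
Walrasian rule. \emph{Theoretical Economics} 10:445--487, 2015.

\bibitem{Q} M.~Quinzii. Core and competitive equilibria with indivisibilities.
\emph{International Journal of Game Theory} 13:41--60, 1984.

\bibitem{SS} L.~Shapley and M.~Shubik. The assignment game I: the core.
\emph{International Journal of Game Theory} 1:111--130, 1971.

\bibitem{W} J.~W\"astlund. Replica symmetry and combinatorial optimization.
arXiv:0908.1920, 2009.

\bibitem{Y} K.~Yokote. Max-min slackness and the effect of new workers in
job-matching markets. WIAS Discussion Paper 2019-001, Waseda University, 2019.

\bibitem{ZS} Y.~Zhou and S.~Serizawa. Serial Vickrey mechanism. ISER
Discussion Paper 1095, Osaka University, 2020.

\end{thebibliography}

\end{document}
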